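\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\RML}{RML}
\DeclareMathOperator{\Bir}{Bir}

\begin{document}
\title{On the rational Makar-Limanov invariant under stabilization}
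\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every integer $n$, every complex variety is stably birational to a variety $X$ such that all rational actions of the additive group on $X\times\PP^n$ leave the projection to $X$ invariant. More generally, $X$ behaves like a non-uniruled variety with respect to all rationally connected fibrations of relative dimension at most $n$. In particular, every birational map $X\times\PP^n\dashrightarrow X'\times\PP^n$ descends to a birational map $X\dashrightarrow X'$. As an application, the rational Makar-Limanov invariant can remain equal to the whole function field during an arbitrarily large number of stabilizations and become trivial afterwards. The varieties $X$ are built from finite quotients of tori attached to stably free quaternionic ideals.
\end{abstract}
\maketitle

\section*{Introduction}

The rational Makar-Limanov invariant $\RML(X)$ of a variety $X$, introduced by Dubouloz and Liendo \cite{DL}, is the field of rational functions fixed by every rational $\Ga$-action on $X$. Like its affine ancestor, it is meant as a tool for cancellation problems, and its usefulness depends on its behavior under stabilization. Indeed, whenever
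\begin{equation}\label{eq:star}
\RML(X\times\PP^n)=\CC(X),\tag{$*$}
\end{equation}
the field $\CC(X)$ is recovered intrinsically from $\CC(X)(t_1,\ldots,t_n)$, so that birational cancellation holds in the strongest possible sense. The equality \eqref{eq:star} is immediate for all $n$ when $X$ is not uniruled. Dubouloz and Liendo considered the weaker hypothesis that $X$ is not birationally ruled, and observed that it does not suffice for $n=3$, because of the stably rational threefolds of \cite{BCSS}. In fact it does not suffice for $n=1$ either (Example \ref{ex:cubic}). This raises the question whether \eqref{eq:star} can hold at all for a rationally connected variety, and for how long it can persist for a stably rational one.

Little is known about the birational geometry of $X\times\PP^n$ beyond what stable birational invariants detect. The threefolds of \cite{BCSS} become rational after multiplication by $\PP^2$ \cite{SB}, and Tschinkel and Zhang \cite{TZ} found stably rational smooth cubic threefolds. It was shown very recently that one variable is not enough in these two cases \cite{CKPZ,GX}. These results do not describe the rulings of $X\times\PP^1$. The Noether--Fano method does describe all rulings of certain products \cite{Pu}, but it requires every factor to be birationally rigid, which excludes projective spaces.

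Our main result (Theorem \ref{thm:main}) asserts that \emph{for every $n$, every stable birational class contains a variety $X$ satisfying \eqref{eq:star}}. More is true: if $Z\dashrightarrow X$ is any fibration with rationally connected fibers of dimension at most $n$, then it factors through every other such fibration of $Z$. Thus no stable birational invariant obstructs \eqref{eq:star} for a given $n$. For these varieties we obtain strong cancellation and a description of $\Bir(X\times\PP^n)$ (Corollary \ref{cor:cancel}).

The varieties $X$ have the form $(T\times S)/G$, where $T$ is a torus on which the finite group $G$ acts in such a way that all invariant Newton polytopes are wide in every lattice direction. After recalling some results of the minimal model program, we construct such tori in the second section, starting from the failure of cancellation for modules over definite quaternion orders discovered by Swan \cite{Sw}. The third section classifies the adjoint fibrations of varieties of small relative dimension over $X$. As in the proof of the Sarkisov program by Hacon and McKernan \cite{HM}, we move along the boundary of a pseudo-effective cone. The boundedness theorems of Birkar cannot be applied to $X$ itself, whose dimension is huge, and we apply them instead along one-parameter subgroups of $T$. The last section contains the applications.

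Our construction gives no effective bound on $\dim X$, and $X$ depends on $n$. In particular, we do not decide whether a single unirational variety of positive dimension can satisfy \eqref{eq:star} for all $n$. A conjecture of Bogomolov, Karzhemanov and Kuyumzhiyan \cite{BKK} predicts that it cannot.

\section{Basic results on adjoint fibrations}

Varieties are defined over $\CC$ unless another base field is specified. A \emph{fibration} is a dominant rational map with geometrically integral generic fiber. It is called rationally connected if its general fibers are.

\subsection{Weights and Iitaka fields}
By a \emph{valuation} we mean a valuation $c\ord_E$, where $c\in\QQ_{>0}$ and $E$ is a prime divisor on a normal model. It is \emph{primitive} if $c=1$. The \emph{weight} of a nonzero rational $m$-canonical form $\Omega$ is
\[
\wt_\Omega(c\ord_E)=c\,\bigl(1+\tfrac1m\ord_E\Omega\bigr),
\]
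and is zero at the trivial valuation. Weights are unchanged under finite extensions of valued fields.

A \emph{pair} $(Z,\Delta)$ consists of a normal projective variety and an effective $\QQ$-divisor with $K_Z+\Delta$ $\QQ$-Cartier. We write $A_{Z,\Delta}$ for the log discrepancy, extended homogeneously to all valuations. For divisible $m$, the nonzero sections of $m(K_Z+\Delta)$ are the $m$-canonical forms with $\wt_\Omega\geq A_{Z,\Delta}$. It is enough to check this on the prime divisors of $Z$, and $m(\wt_\Omega-A_{Z,\Delta})$ is the order of vanishing of the section.

\begin{defn}
Let $0<\eps\leq\frac12$. An \emph{$\eps$-pair} is an $\eps$-lc pair $(Z,\Delta)$ such that $\Delta$ is big and $K_Z+\Delta$ is pseudo-effective. Its \emph{Iitaka field} $I(\Delta)\subset\CC(Z)$ is the field of ratios of sections of multiples of $K_Z+\Delta$.
\end{defn}

By \cite{BCHM}, an $\eps$-pair has a good minimal model. So $I(\Delta)$ is the function field of the base of a fibration, which is rationally connected by \cite{Zh}. We can always replace an $\eps$-pair by an $\eps/2$-pair on a log resolution without changing the sections: take the positive part of the crepant pullback and add a small multiple of the exceptional divisors.

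\begin{example}\label{ex:threshold}
Let $Z\to X$ be a rationally connected fibration of positive relative dimension between projective varieties, with $Z$ smooth. Let $\Theta$ be ample on $Z$ and let $H$ be the pullback of an ample divisor on $X$. The least $t$ such that $K_Z+t\Theta$ is pseudo-effective on the generic fiber is positive and rational. By the nonvanishing theorem \cite{BCHM}, for $s\gg0$ a general $\Delta\sim_\QQ t\Theta+sH$ defines a $\frac12$-pair with $\CC(X)\subset I(\Delta)\neq\CC(Z)$.
\end{example}

\subsection{Boundedness and extension}
We use the following results over algebraically closed fields of characteristic zero. The first one collects \cite[Theorems 1.2--1.4]{Bi22} and \cite[Theorem 1.2, Lemma 2.24]{Bi19}.

\begin{thm}[Birkar]\label{thm:birkar}
Fix $n,\eps,b$. Let $(F,B)$ be an $\eps$-lc pair of dimension at most $n$, with $K_F$ $\QQ$-Cartier. Let $f$ be a contraction of $F$ onto a point or onto $\PP^1$, such that $B$ is big over the base and $K_F+B\sim_\QQ f^*D$ with $\deg D\leq b$. There are an integer $r$ and a number $t\in(0,1]$, depending only on $n,\eps,b$, such that:

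a) In some projective embedding, $F$, $B$ and the fibers of $f$ have degree at most $r$.

b) The divisor $rK_F$ is Cartier. If the base is a point, $|-rK_F|$ defines a birational map.

c) $(F,B+tE)$ is klt for every effective $\QQ$-Cartier $E$ such that $B-E$ is pseudo-effective.
\end{thm}

We also need the Jordan property \cite{PS,Bi21}: there is a constant $J(n)$ such that every finite group of birational transformations of a rationally connected variety of dimension at most $n$ has a normal abelian subgroup of index at most $J(n)$.

\begin{lem}\label{lem:adj}
For all $n,\eps$ there is $\delta\in(0,\frac12]$ with the following property. Let $(Z,\Delta)$ be $\eps$-lc with $\Delta$ big, and let $g:Z\to U$ be a contraction of relative dimension at most $n$ with $K_Z+\Delta\sim_\QQ g^*D$. Then $D\sim_\QQ K_U+\Delta_U$ for a $\delta$-lc pair $(U,\Delta_U)$ with $\Delta_U$ big, such that every valuation $u$ of $\CC(U)$ has an extension $\nu$ to $\CC(Z)$ with $A_{Z,\Delta}(\nu)\leq4A_{U,\Delta_U}(u)$.
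\end{lem}
\begin{proof}
Write $\Delta\sim_\QQ E+g^*H$ with $E\geq0$ and $H$ ample. For small $s>0$, the divisor $\Delta_s=(1-s)\Delta+sE$ is big and $A_{Z,\Delta_s}\geq\frac12A_{Z,\Delta}$. By \cite[Theorem 1.1]{Bi23}, the canonical bundle formula $D-sH\sim_\QQ K_U+B_U+M_U$ for $(Z,\Delta_s)$ defines a generalized $2\delta$-lc pair, where $\delta$ depends only on $\eps$ and on the relative dimension. By definition of the discriminant, the generalized log discrepancy of $u$ is the minimum of $A_{Z,\Delta_s}$ on the extensions of $u$. On a high model of $U$, the moduli part plus $sH$ is nef and big. So it has an effective representative whose addition to the discriminant decreases log discrepancies by a factor of at most $2$.
\end{proof}

\begin{lem}\label{lem:ext}
Let $\pi:W\to(\PP^1)^d$ be a contraction from a smooth projective variety, let $(W,\Gamma)$ be log canonical, and let $Q\sim_\QQ k(K_W+\Gamma)$ be a Cartier divisor, with $k\geq1$ an integer. Then $\pi_*\cO_W(Q)\otimes\cO(2k,\ldots,2k)$ is generically generated by global sections.
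\end{lem}
\begin{proof}
For $d=1$ this is a special case of \cite[Theorem A]{DM}. In general, add to $\Gamma$ a general $\QQ$-divisor of class $\pi^*\cO(0,2,\ldots,2)$ and apply this case to the first projection. It follows that sections of $Q+\pi^*\cO(2k,\ldots,2k)$ extend from a general fiber of that projection to $W$. We conclude by induction on $d$.
\end{proof}

\section{Rigid lattices}

Let $\Lambda$ be a lattice with dual $N$, and let $G\subset\mathrm{GL}(\Lambda)$ be a finite group. We let $T=\Spec\CC[\Lambda]$ and denote its characters by $\chi^\lambda$.

\begin{defn}
Let $C\geq2$ be an integer. We say that $(G,\Lambda)$ is \emph{$C$-rigid} if:
\begin{enumerate}
\item[(R1)] $\max_{g\in G}|\langle\lambda,gv\rangle|>C$ for all nonzero $\lambda\in\Lambda$ and $v\in N$;
\item[(R2)] $-1$ lies in a perfect subgroup $G_0\subset G$ having no proper subgroup of index at most $C$;
\item[(R3)] $\Lambda$ has no proper $G$-stable overlattice of index at most $C$;
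\item[(R4)] $g-1$ has rank at least $4$ for every $g\neq1$ in $G$.
\end{enumerate}
\end{defn}

By (R1), the orbit of every nonzero vector spans $\Lambda_\QQ$.

\subsection{Divisors of small degree}\label{sub:small}
Fix a nonzero $v\in N$ and representatives $g_i$, $i\in I$, of $G/\{\pm1\}$. The cocharacters $g_iv$ define a smooth surjective homomorphism
\[
\psi_v:\TT=\mathbb{G}_m^I\longrightarrow T.
\]
We denote the coordinates of $\TT$ by $x_i$ and put $\overline\TT=(\PP^1)^I$. The group $G$ acts on $\overline\TT$ by permuting and inverting coordinates, and $\psi_v$ is equivariant. The kernel $\Sigma$ of $\psi_v$ has character group $\ZZ^I/\Lambda$. Condition (R1) says that two distinct monomials whose exponents differ by at most $C$ in each variable have distinct $\Sigma$-weights. The \emph{degree} of a Laurent polynomial in $x_i$ is the difference between its extreme exponents.

\begin{lem}\label{lem:small}
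Let $(G,\Lambda)$ be $C$-rigid and let $k$ be a field containing $\CC$.

a) A $\Sigma$-invariant hypersurface of $\TT\times\mathbb{A}^j_k$ of degree at most $C$ in each $x_i$ is the pullback of a hypersurface of $\mathbb{A}^j_k$.

b) If $\varphi\in k[\Lambda]$ is nonzero and $\psi_v^*\varphi$ has degree at most $b$ in each $x_i$, where $b>0$, then $(T_k,\frac Cb\dv\varphi)$ is klt.
\end{lem}
\begin{proof}
In a), the equation is semi-invariant, so it involves a single monomial in the $x_i$.

For b), let $\mathcal J$ be the multiplier ideal of the closure of $\frac Cb\dv\psi_v^*\varphi$ in $\overline\TT_k$. By Nadel vanishing, $\mathcal J(a)$ has no higher cohomology for $a\in\{C-1,C\}^I$. Its Euler characteristic is a nonzero polynomial of degree at most one in each $a_i$. So $H^0(\mathcal J(a))\neq0$ for one of these $a$. This is a $\Sigma$-stable space of polynomials of degree at most $C$ in each variable, hence it contains a monomial. Thus $\mathcal J$ is trivial on $\TT_k$, and the assertion descends along $\psi_v$.
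\end{proof}

\subsection{Rigid lattices from quaternion orders}

\begin{prop}\label{prop:lattice}
For every $C$ there are a $C$-rigid lattice $(G,\Lambda)$ of rank greater than $C$ and a surjection $G\to\ZZ/2$, trivial on $G_0$, with the following property: for every variety $S$ with a faithful action of $\ZZ/2$, the quotient $(T\times S)/G$ is stably birational to $S/G$.
\end{prop}
\begin{proof}
Let $p\equiv3\pmod4$ be a large prime, $\zeta$ a primitive $p$-th root of unity, and $f=(p-1)/2$. The ring $R=\ZZ[\zeta+\zeta^{-1}]$ has rank $f$ and discriminant $p^{f-1}$. Let
\[
O=\ZZ[\zeta]\oplus\ZZ[\zeta]j,\qquad j^2=-1,\quad j\zeta=\zeta^{-1}j.
\]
This is an $R$-order in a totally definite quaternion algebra $\mathbb H$, and its reduced discriminant is the prime $\mathfrak p$ above $p$. Since $f$ is odd, $\mathbb H$ ramifies at some finite prime, hence exactly at $\mathfrak p$, and $O$ is maximal. The group $Q=\langle\zeta,j\rangle$ has order $4p$ and contains a $\ZZ$-basis of $O$.

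\emph{Counting ideals.} The stable isomorphism classes of left ideals of $O$ are indexed by the narrow class group of $R$, and they all have the same mass \cite{SV}. The narrow class number is at most $2^f$ times the class number $h$. By Eichler's formula the total mass is at least $(2\pi)^{-2f}p^{3(f-1)/2}h$. So there are at least $(8\pi^2)^{-f}p^{3(f-1)/2}$ isomorphism classes of stably free left ideals.

Call a left ideal $\fa$ \emph{bad} if there are nonzero $\lambda\in\fa$ and $v\in\mathrm{Hom}(\fa,\ZZ)$ with $|\langle q\lambda,v\rangle|\leq C$ for all $q\in Q$. In this case $y\mapsto\langle\,\cdot\,y,v\rangle$ embeds $\fa$ in the left module $O^\sharp=\mathrm{Hom}(O,\ZZ)$. There are at most $(2C+1)^{4f}$ possibilities for the image $\beta$ of $\lambda$. Given $\beta$, the ideal $\fa$ is determined by a submodule of $M=O^\sharp/O\beta$, and $|M|\leq(4fC^2)^{2f}$ by Hadamard's inequality. Every simple $O$-module has at least $p$ elements, so the length $l$ of $M$ is at most a constant times $f$.

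The module $O^\sharp$ is locally free of rank one. Hence the submodules of $M_{\mathfrak p}$ form a chain. At any other prime $\mathfrak q$, Morita equivalence identifies the submodules of $M_{\mathfrak q}$ with those of some $R/\mathfrak q^a\oplus R/\mathfrak q^b$ with $a\leq b$. Their number is at most
\[
(a+1)(b+1)|R/\mathfrak q|^a\leq2^{a+b}|M_{\mathfrak q}|^{1/4}.
\]
So $M$ has at most $2^l|M|^{1/4}$ submodules, and there are at most $\gamma^fp^{f/2}$ bad classes, where $\gamma$ depends only on $C$. For large $p>C$ we can therefore choose a stably free ideal $\fa$ which is not bad.

\emph{The lattice.} Let $s>C+3$ be even and put $\Lambda=\ZZ^s\otimes\fa$. Let $G$ be generated by $Q$ and by the group $\{\pm1\}^s\rtimes S_s$ of signed permutations. We map $G$ onto $Q/\langle-\zeta\rangle=\ZZ/2$ by sending the signed permutations to the identity.

Given nonzero $\lambda=(\lambda_i)$ and $v=(v_i)$, we may permute coordinates so that $\lambda_1$ and $v_1$ are nonzero. Changing the first sign exhibits $2\langle q\lambda_1,v_1\rangle$ as a difference of two numbers $\langle g\lambda,v\rangle$. This gives (R1). For (R2), let $G_0$ be generated by $A_s$ and the even sign changes. It is perfect, so each of its nontrivial quotients involves $A_s$ and has order greater than $C!$. Condition (R3) holds because a nonzero $\ZZ[\zeta]$-module has at least $p$ elements. Condition (R4) holds because the image of $g-1$ in $\Lambda_\QQ$ is a right $\mathbb H$-vector space.

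\emph{The stable birational class.} We use two classical facts, see \cite{CTS}. If $0\to\Lambda_1\to\Lambda_2\to\Pi\to0$ is an exact sequence of $G$-lattices with $\Lambda_1$ faithful and $\Pi$ a permutation lattice, then Hilbert's Theorem 90 shows that $\Lambda_1$ and $\Lambda_2$ give stably birational quotients $(T\times S)/G$. We then write $\Lambda_1\approx\Lambda_2$. Likewise, passing to an equivariant vector bundle over a faithful $G$-variety, or to its projectivization, does not change the stable class of the quotient.

As a module over $\langle-\zeta\rangle=C_2\times C_p$, the ring $\ZZ[\zeta]$ is the kernel of $\ZZ[C_2\times C_p]\to\ZZ[C_2]\oplus\ZZ[C_p]$. Since $p$ is odd, the image has a complement isomorphic to $\ZZ$. The lattice $\Lambda_0=\ZZ^s\otimes O$ is induced from $\ZZ[\zeta]$, on which the stabilizer acts through $\langle-\zeta\rangle$. So there is an exact sequence $0\to\Lambda_0\to\Pi\to\Pi'\to0$ with $\Pi,\Pi'$ permutation lattices. As $\fa$ is stably free, for some $k$ we get
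\[
\Lambda\approx\Lambda\oplus\Pi^k\approx\Lambda\oplus\Lambda_0^k\simeq\Lambda_0^{k+1}\approx\Pi^{k+1}.
\]
We may thus replace $T$ by any faithful linear representation, for instance $\CC^s\otimes\CC^2$. Its quotient by $\{\pm1\}^s$ is birationally a vector bundle over $(\PP^1)^s$, equivariant for $S_s\times D_p$, where $D_p=Q/\{\pm1\}$. So $(T\times S)/G$ is stably birational to $(\PP^s\times S)/D_p$. Since $p$ is odd, $\PP^1$ and $\PP^s$ are projectivizations of linear representations of $D_p$, and we may replace $\PP^s$ by $\PP^1$. Finally $D_p/C_p$ acts linearly on $\PP^1/C_p\simeq\PP^1$ and faithfully on $S$. Hence $(\PP^1\times S)/D_p$ is birational to $\PP^1\times S/G$.
\end{proof}

\section{Adjoint fibrations over quotients of tori}

In this section we fix $n$, a $C$-rigid lattice $(G,\Lambda)$ with $C\geq J(n)$, and a smooth projective $G$-variety $S$ of nonnegative Kodaira dimension on which $G_0$ acts trivially. We put $X=(T\times S)/G$. \emph{All constants below are independent of $C$, $G$, $\Lambda$ and $S$.}

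A variety \emph{of height at most $n$} is a projective variety $Z$ with a rationally connected fibration $Z\dashrightarrow X$ of relative dimension at most $n$. An $\eps$-pair on $Z$ is \emph{vertical} if $\CC(X)\subset I(\Delta)$. For this it suffices that $\CC(T/G)\subset I(\Delta)$, because the Iitaka fibration is rationally connected and $S$ is not uniruled. Our goal is to show that a non-vertical pair has a small Iitaka field.

\subsection{Splittings and their width}
The field $\cL=\CC(Z)\otimes_{\CC(X)}\CC(T\times S)$ is Galois over $\CC(Z)$ with group $G$. We denote by $e(\nu)$ the ramification index of a primitive valuation $\nu$ of $\cL$.

An \emph{$\eps$-system} is a $G$-invariant function $a$ with rational values on the primitive valuations of $\cL$, such that $\eps\leq a\leq e$ and $a=e$ with finitely many exceptions. We let $\mathcal R(a)$ be the graded ring of pluricanonical forms $\Omega$ on $\cL$ with $\wt_\Omega\geq a$. Only sufficiently divisible degrees will be considered. An $\eps$-pair $(Z,\Delta)$ defines the $\eps$-system
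\[
a_\Delta(\nu)=\min\{e(\nu),A_{Z,\Delta}(\nu|_{\CC(Z)})\},
\]
and $\mathcal R(a_\Delta)^G$ is its ring of sections. The field of ratios of $\mathcal R(a_\Delta)$ is $G$-stable and algebraic over $I(\Delta)$. Therefore \emph{if this field contains a nontrivial character of $T$, the pair is vertical}.

\begin{defn}
A \emph{splitting} is a $G$-stable subfield $\cK\subset\cL$ containing $\CC(S)$ such that $\cL$ is the function field of the torus $T_\cK=\Spec\cK[\Lambda]$.
\end{defn}

The generic fiber of a model of $\cK$ over $S$ is rationally connected of dimension at most $n$. So $G_0$ acts trivially on $\cK$, by (R2) and the Jordan property.

Fix a splitting. For a valuation $\nu$ of $\cL$, put $\nu^T(\sum f_\lambda\chi^\lambda)=\min\nu(f_\lambda\chi^\lambda)$. We call $\nu$ \emph{invariant} if $\nu=\nu^T$. Primitive invariant valuations have the form
\[
(\mu w,v):f\chi^\lambda\mapsto\mu w(f)+\langle\lambda,v\rangle,
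\]
where $w$ is a primitive valuation of $\cK$, $\mu\geq0$, and $(\mu,v)\in\ZZ\oplus N$ is primitive. We call $\nu$ \emph{interior} if it is the order along a prime divisor of $T_\cK$. Let $\omega$ be an invariant volume form on $T$ and let $\eta$ be a nonzero form of top degree on $\cK$. The number
\[
d(\nu)=\wt_{\omega\wedge\eta}(\nu)-\wt_{\omega\wedge\eta}(\nu^T)
\]
does not depend on $\eta$.

\begin{lem}\label{lem:val}
Let $\nu$ be a primitive valuation of $\cL$.

a) The number $d(\nu)$ is a nonnegative integer, which vanishes exactly when $\nu$ is invariant. If $\nu^T$ is trivial, then $d(\nu)=1$ exactly when $\nu$ is interior.

b) If $e(\nu)>1$ then $d(\nu)\geq2e(\nu)$. In particular, invariant and interior valuations are unramified.

c) For $\varphi\in\cK[\Lambda]$ and $b$ as in Lemma \ref{lem:small} b), we have $\nu(\varphi)-\nu^T(\varphi)\leq\frac bC\,d(\nu)$.
\end{lem}
\begin{proof}
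Let $B\subset\cK[\Lambda]$ be the ring spanned by the elements $f\chi^\lambda$ of nonnegative value. If $\nu^T$ is trivial, then $\Spec B=T_\cK$ and we put $\tau=1$. Otherwise let $\tau=f\chi^\lambda$ have minimal positive value. Then $B/\tau$ is a Laurent ring $k[\Lambda']$, where $k$ is the residue field of $\nu|_\cK$ and $\Lambda'\subset\Lambda$. The valuation $\nu$ is centered on the regular divisor $\{\tau=0\}$, and $\nu^T$ is a multiple of the order along it.

Choose for $\eta$ the wedge product of the logarithmic differentials of lifts of a transcendence basis of the residue field of $\nu|_\cK$, and of a uniformizer if $\nu|_\cK$ is nontrivial. Then $\omega\wedge\eta$ generates the log canonical sheaf of $(\Spec B,\dv\tau)$. So $d(\nu)=\wt_{\omega\wedge\eta}(\nu)$ is the log discrepancy of $\nu$ for this pair, which gives a).

If $\nu^T$ is trivial, c) follows from Lemma \ref{lem:small}. Otherwise write $\varphi=\tau^j\varphi_1$ with $\varphi_1\in B$ nonzero modulo $\tau$. The support of the reduction of $\varphi_1$ lies in a translate of that of $\varphi$. By Lemma \ref{lem:small} and the smoothness of $T_k\to\Spec k[\Lambda']$, the divisor $\frac Cb\dv\varphi_1$ restricts to a klt boundary on $\{\tau=0\}$. Inversion of adjunction gives $\frac Cb\nu(\varphi_1)\leq d(\nu)$.

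For b), let $g$ generate the inertia group, of order $e$, and let $\xi$ be the root of unity by which it acts on $\mathfrak m_\nu/\mathfrak m_\nu^2$. It acts trivially on logarithmic $1$-forms modulo $\mathfrak m_\nu$. So a logarithmic $1$-form with eigenvalue $\xi^j$, $0\leq j<e$, vanishes to order at least $j$. Write $\omega$ as a wedge product of translation invariant eigenforms. Since $g$ is a real transformation, the exponents $j$ add up to $\frac e2\operatorname{rank}(g-1)\geq2e$. The factors of $\eta$ are logarithmic along $\nu$, so $d(\nu)\geq2e$.
\end{proof}

Given an $\eps$-system $a$, we write
\[
\sum_{\nu\text{ interior}}(1-a(\nu))\,\nu=\tfrac1r\dv\varphi
\]
on $T_\cK$, with $\varphi=\sum\varphi_\lambda\chi^\lambda\in\cK[\Lambda]$ invariant under $G$. In particular $\varphi_{-\lambda}=\varphi_\lambda$. Let $P$ be $\frac1r$ times the Newton polytope of $\varphi$, and let $h(v)=\max_{u\in P}\langle u,v\rangle$. The \emph{width} of $a$ with respect to $\cK$ is
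\[
\rho=\min\{h(v)\mid0\neq v\in N\}.
\]
The width of a pair is that of $a_\Delta$. Being $G$-stable, $P$ is either $\{0\}$ or of full dimension. It follows that the width depends continuously on the coefficients of $\Delta$.

\begin{prop}\label{prop:equiv}
Let $a$ be an $\eps$-system of width $\rho\leq\eps C/2$. A form
\[
\Omega=u\,\varphi^{-m/r}(\omega\wedge\eta)^m,\qquad u\in\cL^*,
\]
belongs to $\mathcal R(a)$ if and only if $u\in\cK[\Lambda]$ and $\wt_\Omega(\nu)\geq a(\nu)$ for all primitive invariant $\nu$. If the field of ratios of $\mathcal R(a)$ contains no nontrivial character, then $u\in\cK$ for all $\Omega\in\mathcal R(a)$.
\end{prop}
\begin{proof}
The conditions at interior valuations say that $u\in\cK[\Lambda]$. Assume these and the conditions at invariant valuations, and let $\nu$ be any other primitive valuation. We have $\nu(u)\geq\nu^T(u)$, and Lemma \ref{lem:val} c) applies with $b=r\eps C$. Hence
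\[
\wt_\Omega(\nu)\geq\wt_\Omega(\nu^T)+(1-\eps)d(\nu).
\]
If $e(\nu)>1$ or if $\nu^T$ is trivial, then $d(\nu)\geq2e(\nu)$. In the remaining case, $\wt_\Omega(\nu^T)\geq\eps$ and $d(\nu)\geq1$. So $\wt_\Omega(\nu)\geq e(\nu)\geq a(\nu)$ in all cases.

The conditions at invariant valuations bear on each term $f\chi^\lambda$ of $u$ separately. So each term gives an element of $\mathcal R(a)$. The ratio of this element to its image under $-1\in G_0$ is $\pm\chi^{2\lambda}$, which proves the last assertion.
\end{proof}

\subsection{A gap for the width}

\begin{prop}\label{prop:gap}
There is a constant $c(n,\eps)\geq2$ such that if a non-vertical $\eps$-pair of height at most $n$ has width $\rho<\eps C/4$ for some splitting $\cK$, then $\rho\leq c(n,\eps)$.
\end{prop}
\begin{proof}
Fix a very ample linear system on a model of $\cK^G$, and let $H$ be a general member of the induced mobile system on $Z$. Since $\Delta$ is big, we can perturb it slightly in its $\QQ$-linear equivalence class so that it contains $H$, the divisor $\frac1r\dv\varphi$ being independent of $H$. By continuity it suffices to bound the width of the resulting $\eps/2$-pair, and we may assume that this width exceeds $1$. Write $a=a_\Delta$ and $\mathcal R=\mathcal R(a)$. By Proposition \ref{prop:equiv}, $u\in\cK$ for all elements of $\mathcal R$.

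We claim that there is an invariant valuation $\nu_0=(\mu_0w_0,v_0)$ with $v_0\neq0$ such that $\wt_\Omega(\nu_0)=a(\nu_0)$ for all nonzero $\Omega\in\mathcal R$. Fix $\lambda\neq0$ and $0\neq\Omega\in\mathcal R$. The function $\wt_\Omega$ is the log discrepancy of a sub-klt pair. Hence $|\nu(\chi^\lambda)|\leq\gamma\wt_\Omega(\nu)$ for some constant $\gamma$, and only finitely many primitive $\nu$ have $\wt_\Omega(\nu)\leq1$ and $\nu(\chi^\lambda)\neq0$. If the claim fails, then after multiplying $\Omega$ by finitely many elements of $\mathcal R$ we have $\wt_\Omega(\nu)>a(\nu)$ for all invariant $\nu$ with $\nu(\chi^\lambda)\neq0$. These differences have bounded denominators and $a(\nu)\leq1$, so they are at least a fixed positive multiple of $\wt_\Omega(\nu)$. Then $\chi^\lambda\Omega^k\in\mathcal R$ for large $k$ by Proposition \ref{prop:equiv}, a contradiction. This proves the claim. Since $\wt_\Omega(0,v)=h(v)>1$, we have $\mu_0\geq1$.

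We now interpret $\mathcal R$ as a log canonical ring on a model of $\cK$. Put $w(\varphi)=\min_\lambda w(\varphi_\lambda)$. For $\nu=(\mu w,v)$ put $\beta(\nu)=\frac1r(\mu w(\varphi)-\nu(\varphi))$. This number is nonnegative because $\varphi_{-\lambda}=\varphi_\lambda$, and for $u\in\cK$ we have
\begin{equation}\label{eq:beta}
\wt_\Omega(\nu)=\mu\wt_\Omega(w,0)+\beta(\nu).
\end{equation}
Let $a'(w)$ be the maximum of $(a(\nu)-\beta(\nu))/\mu$ over the primitive $\nu=(\mu w,v)$ with $\mu\geq1$. It lies between $a(w,0)$ and $1$, and it is attained since only $\mu\leq2/\eps$ matters. So $\mathcal R$ is defined by the conditions $\wt_\Omega(w,0)\geq a'(w)$.

Choose a smooth projective model $F$ of $\cK$ on which $B=\sum(1-a'(w))w$ has disjoint smooth components and the linear system spanned by the $\varphi_\lambda$ is free. Let $M_\lambda$ be $\frac1r$ times its member defined by $\varphi_\lambda$, and let $M\sim_\QQ M_\lambda$ be general. Then $(F,B+M)$ is canonical and $\eps/2$-lc, and its ring of sections is $\mathcal R$. If $w$ is a component of the pullback of the general divisor $H$, then $\beta(\mu w,v)=h(v)$, so $a'(w)=a(w,0)<1$. Thus $B$ is big.

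Let $(F',B'+M')$ be the generic fiber of the Iitaka fibration on a minimal model of $(F,B+M)$. It is rationally connected, hence contracted in $S$, so $\dim F'\leq n$. By the claim, $w_0$ is trivial on the Iitaka field. It is thus a valuation over $F'$, of log discrepancy $\alpha=\wt_\Omega(w_0,0)$. The negativity lemma and Theorem \ref{thm:birkar} c) give
\[
\tfrac1r\bigl(w_0(\varphi_\lambda)-w_0(\varphi)\bigr)=w_0(M_\lambda)\leq w_0(M'_\lambda)\leq\alpha/t
\]
with $t=t(n,\eps)\leq1$. By \eqref{eq:beta}, $\mu_0\alpha+\beta(\nu_0)\leq1$. So for every $\lambda$ in the support of $\varphi$,
\[
-\tfrac1r\langle\lambda,v_0\rangle\leq\beta(\nu_0)+\mu_0w_0(M_\lambda)\leq1/t.
\]
Hence $\rho\leq h(v_0)\leq1/t$.
\end{proof}

\subsection{Lifting splittings}

\begin{prop}\label{prop:lift}
For all $n,\eps,c'$ there is a constant $b$ such that the following holds when $C\geq b$. Let $(Z,\Delta)$ be a non-vertical $\eps$-pair of height at most $n$, and let $(Z',\Delta')$ be a weak log canonical model of it. Let $Z'\to U$ be a contraction such that $\CC(X)\subset\CC(U)$ and $K_{Z'}+\Delta'\sim_\QQ0$ over $U$. If the pair $(U,\Delta_U)$ given by Lemma \ref{lem:adj} has a splitting of width at most $c'$, then $(Z,\Delta)$ has a splitting of width at most $b$.
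\end{prop}
\begin{proof}
Here \emph{bounded} means bounded in terms of $n,\eps,c'$, and $C$ is taken larger than the finitely many bounds which occur. Let $\cK_0$ be the given splitting, so that $\cK_0(T)\subset\cL$, and let $v\neq0$ satisfy $h(v)\leq c'$ for $\Delta_U$. We use the notation of \S\ref{sub:small} for this $v$, over the base field $\cK_0$, and we put $a=a_\Delta$.

\emph{Step 1: weights of a section.} Let $\Omega$ be a nonzero section of $m(K_Z+\Delta)$ and let $\Omega_U$ be the corresponding section on $U$. The pair $(U,\Delta_U)$ is a non-vertical $\delta$-pair. By Proposition \ref{prop:equiv}, $\wt_{\Omega_U}(0,gv)=h(v)$ for $g\in G$, and $\wt_{\Omega_U}(p)=a_{\Delta_U}(p)$ for every interior valuation $p$ of $\cK_0(T)$. We claim:
\begin{enumerate}
\item[(i)] each valuation $(0,gv)$ has an extension $\nu$ to $\cL$ with $\wt_\Omega(\nu)\leq4c'$;
\item[(ii)] above each interior $p$ there is a primitive valuation $\nu$ of $\cL$ with $\wt_\Omega(\nu)=a(\nu)\leq1$.
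\end{enumerate}
The first assertion follows from Lemma \ref{lem:adj}. For the second, we note that $p$ induces a divisor on $U$. Otherwise we could decrease $a_{\Delta_U}$ slightly on the orbit of $p$ without changing the invariant forms, and Proposition \ref{prop:equiv} would give a different value for $\wt_{\Omega_U}(p)$. The section $\Omega_U$ does not vanish along this divisor. So a prime divisor $E$ of $Z'$ dominating it, which is also a divisor of $Z$, has $\wt_\Omega(E)=A_{Z,\Delta}(E)\leq1$. It is unramified in $\cL$ since $p$ is unramified, and (ii) follows.

\emph{Step 2: a model over $\overline\TT$.} Choose a smooth $G$-equivariant model of $\cL$, projective over $T_{\cK_0}$, whose generic fiber dominates that of $Z'\to U$. We require that the valuations centered on it with $a(\nu)<1$ appear as disjoint smooth divisors, and we give them the coefficients $1-a(\nu)$. Pull this model back by $\psi_v$ and compactify it equivariantly for $\Sigma\rtimes G$, keeping the closures of these divisors disjoint and smooth. Add a very small invariant multiple of the horizontal divisors which are exceptional over the generic fiber of $Z'\to U$. We obtain a terminal $\eps/2$-lc pair over $\overline\TT$. On the generic fiber its boundary is big and its Kodaira dimension is zero.

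Let $\pi:(W,B)\to\overline\TT$ be a relative minimal model \cite{BCHM}. The group $\Sigma\rtimes G$ acts on $W$ by isomorphisms in codimension one, and the field of $\Sigma$-invariants is $\cL$. Replacing $\omega$ by an invariant volume form of $\TT$, we view $\Omega$ as a pluricanonical form on $W$ over $\cK_0$. Over an open set $\TT^\circ\subset\overline\TT$ whose complement has codimension at least two, we have
\[
\tfrac1m\dv\Omega+B=\pi^*D.
\]
The coefficient of a prime divisor $E$ in $D$ is $\wt_\Omega(\nu)-A_{W,B}(\nu)$, for any extension $\nu$ of $\ord_E$.

The valuations in (i) and (ii) extend to $W$, above the corresponding divisors $E$, with the same weights. Indeed, choose monomials completing $\Lambda$ to a sublattice of finite index of $\ZZ^I$, not involving $x_i$ if $E=\{x_i^{\pm1}=0\}$. Then take the Gauss extension with respect to these monomials, followed by a finite extension. In case (ii), the log discrepancy of the extension is at least $a(\nu)$ by construction. So the coefficients of $D$ are at most $4c'$ on the toric boundary and nonpositive elsewhere. Thus $D$ has degree at most $8c'$ on every coordinate line.

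Let $W_i\to\PP^1$ be the restriction of $\pi$ to the geometric generic line in the direction $x_i$. It has dimension at most $n+1$, and Theorem \ref{thm:birkar} applies to it. We fix an embedding of each $W_i$ as in part a) of that theorem.

\emph{Step 3: anticanonical sections.} Every prime divisor of $\overline\TT$ meets the generic line in some direction. So after shrinking $\TT^\circ$, there are bounded integers $r,k$ such that over $\TT^\circ$ the divisor $rK_W$ is Cartier and $(W,(1+\frac rk)B)$ is klt. We may also assume that $|-rK_W|$ is birational on the generic fiber. Over $\TT^\circ$ we have
\[
k\bigl(K_W+(1+\tfrac rk)B\bigr)\sim_\QQ-rK_W+(k+r)\pi^*D.
\]
Take a log resolution $\sigma:W'\to W$. Over $\TT^\circ$, write $K_{W'}+\Gamma=\sigma^*(K_W+(1+\frac rk)B)+E$, where $\Gamma$ is a simple normal crossing boundary and $kE$ is integral, effective and exceptional. By adding to $\Gamma$ the pullback of a general $\QQ$-divisor, we replace $(k+r)D$ by $\cO(j,\ldots,j)$ with $j$ bounded. By adding components of coefficient less than $1/k$ over the complement of $\TT^\circ$, we obtain a Cartier divisor $Q\sim_\QQ k(K_{W'}+\Gamma)$ on $W'$ which equals $-r\sigma^*K_W+kE+\sigma^*\pi^*\cO(j,\ldots,j)$ over $\TT^\circ$.

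Let $\partial$ be the toric boundary of $\overline\TT$. Lemma \ref{lem:ext} now shows that for a bounded integer $j'$, the finite dimensional space
\[
V=H^0\bigl(\overline\TT,(\pi_*\cO_W(-rK_W))^{\vee\vee}(j'\partial)\bigr)
\]
spans the sections of $-rK_W$ on the generic fiber. The group $\Sigma\rtimes G$ acts on $V$.

\emph{Step 4: invariant functions of bounded degree.} Choose $\Sigma$-eigenvectors $\theta_0,\ldots,\theta_q\in V$ forming a basis on the generic fiber. The number $q$ is bounded. Every $\theta\in V$ can be written as $\sum f_l\theta_l$ with $f_l\in\cK_0(\TT)$. On the generic line in the direction $x_i$, the elements of $V$ generate a vector bundle of bounded degree, since $W_i$ is bounded. By Cramer's rule, the $f_l$ have bounded degree in each $x_i$.

Give $\ZZ^I/\Lambda$ the distance induced by the sup norm. If $\theta$ is an eigenvector then the $f_l$ are semi-invariant. So every weight of $V$ is within a bounded distance $b_1$ of the weight of some $\theta_l$. Join two weights of $V$ if their distance is at most $b_1$. The resulting graph has at most $q+1$ components, each of bounded diameter. They are permuted by $G_0$, hence fixed by (R2). Since $-1\in G_0$, twice every weight of $V$ is the weight of a monomial with bounded exponents.

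Consequently each $(\theta_l/\theta_0)^2$ becomes $\Sigma$-invariant after multiplication by such a monomial. Among the elements of $\cL$ obtained in this way we choose a transcendence basis $z=(z_1,\ldots,z_{n'})$ of $\cL$ over $\cK_0(T)$. The $z_l$ and all their $G$-conjugates have bounded degree on each $W_i$.

\emph{Step 5: the splitting.} The generically finite maps $(x_i,z):W_i\dashrightarrow\PP^1\times\PP^{n'}$ belong to a bounded family. So their degrees are bounded, as are the degrees of their branch divisors, of the images of $B$, and of the images of the exceptional divisors of their normalized graphs. Likewise, if $z'$ is a $G$-conjugate of some $z_l$, then the image of $(x_i,z,z')$ has bounded degree.

The image of $W$ in $\TT\times\mathbb A^{n'+1}$ under $(x,z,z')$ is therefore a $\Sigma$-invariant hypersurface of bounded degree in each $x_i$. By Lemma \ref{lem:small} a), $z'$ is algebraic over $\cK_0(z)$. So the algebraic closure $\cK$ of $\cK_0(z)$ in $\cL$ is $G$-stable. By the same lemma, the branch divisor of $(x,z)$ in $\TT\times\mathbb A^{n'}$ does not dominate $\mathbb A^{n'}$. By purity and descent along $\psi_v$, the field $\cL$ defines a geometrically connected \'etale cover of $T_\cK$ of bounded degree. Over $\overline\cK$ this cover is an isogeny, given by a $G$-stable overlattice of $\Lambda$. It is trivial by (R3), so $\cK$ is a splitting.

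Finally, consider the interior valuations for $\cK$ with $a(\nu)<1$. They pull back to divisors which are either components of $B$, with coefficient at least $1-a(\nu)$, or exceptional over $W$. By the bounds above, the pullback of $\sum(1-a(\nu))\nu$ to $\TT_\cK$ has bounded degree in $x_i$. This degree is $2h(v)$, so the width is bounded.
\end{proof}

\subsection{Non-vertical pairs}

\begin{thm}\label{thm:dichotomy}
For all $n$ and $\eps$ there is a constant $C_0$ such that, when $C\geq C_0$, every non-vertical $\eps$-pair $(Z,\Delta)$ of height at most $n$ has a splitting of width at most $c(n,\eps)$. Moreover $\operatorname{trdeg}I(\Delta)\leq n+\dim S$.
\end{thm}
\begin{proof}
The last assertion follows from the first, since $I(\Delta)\subset\cK$ by Proposition \ref{prop:equiv}. We prove the first by induction on $n$, for all $\eps$.

If $Z$ is birational to $X$, then $\cK=\CC(S)$ is a splitting. Suppose that its width $\rho$ exceeds $2$. Let $a\geq a_\Delta$ be the system equal to $1-\frac2\rho(1-a_\Delta)$ on interior valuations and to $e$ elsewhere. It has width $2$. Let $\varphi,r,h$ be attached to $a$, and let $f\chi^{\pm\lambda}$ be terms of $\varphi$ with $\lambda\neq0$. Let $\xi$ be a nonzero regular $m$-canonical form on $S$, with $m$ divisible. The form
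\[
(f\chi^\lambda)^{3m/4r}(f\chi^{-\lambda})^{m/4r}\,\varphi^{-m/r}\,\omega^m\wedge\xi
\]
has weight at least $\mu$ at $(\mu w,v)$ when $\mu\geq1$, and at least $h(v)/2\geq1$ at $(0,v)$. By Proposition \ref{prop:equiv} it belongs to $\mathcal R(a)\subset\mathcal R(a_\Delta)$. Its ratio to its image under $-1$ is a nontrivial character, so the pair is vertical, a contradiction.

Suppose now that $Z\dashrightarrow X$ has positive relative dimension. After passing to a log resolution and perturbing, we may assume that $Z$ is smooth and maps to a projective model of $X$, and that $\Delta=B+\Theta$. Here $(Z,B)$ is $\eps/4$-lc, and $\Theta$ is a general ample $\QQ$-divisor with very small coefficients. We can arrange that $B$ is at least half of the positive part of the original crepant boundary, on a model carrying all of this positive part. Then, for every splitting, the original width is at most twice the new one. By Proposition \ref{prop:gap}, it suffices to find a splitting for which the new width is at most $c(n,\eps/4)$.

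Let $H$ be the pullback of a general ample $\QQ$-divisor on the model of $X$. Consider the boundaries $\tau B+t(\tau,s)\Theta+sH$, where $t(\tau,s)$ is the least number making the adjoint divisor pseudo-effective. Let $(\tau,s)$ move from $(0,s_0)$ to $(0,0)$ and then to $(1,0)$, where $s_0\gg0$. On the first segment $t$ is at least the threshold on the generic fiber, and on the second $t\geq1$. So $t$ stays positive, and we get a path of $\eps/4$-pairs whose adjoint divisors are not big. It starts at a vertical pair by Example \ref{ex:threshold}, and it ends at $\Delta$.

By the finiteness of models \cite[Corollary 1.1.5]{BCHM}, the path is a finite union of closed rational segments with the following properties. The pairs on a segment share a weak log canonical model $Z'$. The Iitaka fibration $Z'\to U$ is constant in the interior of the segment, and the adjoint divisors at its two ends are pulled back from $U$. In particular, if an end is vertical then so are the interior points. Hence there is a segment with vertical interior whose final end $\Delta_0$ is non-vertical, and beyond which all pairs are non-vertical.

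For this segment $\dim U<\dim Z$, so $U$ has height at most $n-1$. The pair on $U$ associated to $\Delta_0$ by Lemma \ref{lem:adj} is a non-vertical $\delta$-pair. By induction it has a splitting of width at most $c(n-1,\delta)$. By Proposition \ref{prop:lift}, $(Z,\Delta_0)$ has a splitting $\cK$ whose width is bounded in terms of $n$ and $\eps$. We take $C_0$ so large that this bound and $c(n,\eps/4)$ are less than $\eps C/16$. Along the rest of the path, the width with respect to $\cK$ varies continuously. By Proposition \ref{prop:gap}, at rational points it avoids the interval $(c(n,\eps/4),\eps C/16)$. So it is at most $c(n,\eps/4)$ at the end.
\end{proof}

\section{Applications}

\subsection{Rigid models in a stable birational class}

\begin{thm}\label{thm:main}
Let $Y$ be a complex variety and let $n\geq1$. There is a smooth projective variety $X$ of positive dimension, stably birational to $Y$, with the following property. If $Z\dashrightarrow X$ and $Z\dashrightarrow X'$ are two rationally connected fibrations of relative dimension at most $n$, then $\CC(X)\subset\CC(X')$ in $\CC(Z)$.
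\end{thm}
\begin{proof}
We may assume that $Y$ is smooth and projective of positive dimension. Let $S\to Y$ be a double cover branched along a smooth and sufficiently ample divisor, so that $S$ has nonnegative Kodaira dimension. Take $C$ at least $2n$, $J(n)$ and the constant of Theorem \ref{thm:dichotomy} for $\eps=\frac12$. Let $(G,\Lambda)$ be as in Proposition \ref{prop:lattice}, and let $X$ be a smooth projective model of $(T\times S)/G$. It is stably birational to $Y$.

Since $\dim T>2n$, we have $\dim X'>n+\dim S$. We argue by induction on $\dim Z-\dim X'$. If this number is zero, there is nothing to prove. Otherwise Example \ref{ex:threshold} gives a $\frac12$-pair on a model of $Z$ with $\CC(X')\subset I(\Delta)\neq\CC(Z)$. This pair is vertical by Theorem \ref{thm:dichotomy}. So both fibrations factor through a model of $I(\Delta)$, to which the induction hypothesis applies.
\end{proof}

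\subsection{The rational Makar-Limanov invariant and cancellation}

\begin{cor}\label{cor:cancel}
Let $X$ be as in Theorem \ref{thm:main} and let $0\leq m\leq n$.

a) $\RML(X\times\PP^m)=\CC(X)$.

b) For every variety $X'$, every birational map $X\times\PP^m\dashrightarrow X'\times\PP^m$ descends to a birational map $X\dashrightarrow X'$. In particular,
\[
\Bir(X\times\PP^m)=\Bir_{\CC(X)}(\PP^m)\rtimes\Bir(X).
\]
\end{cor}
\begin{proof}
The invariants of a nontrivial rational $\Ga$-action define a fibration whose generic fiber is a rational curve \cite[Proposition 1.2]{DL}. So they contain $\CC(X)$. The translations of $\mathbb A^m$ give the opposite inclusion in a). In b), $\CC(X')$ contains $\CC(X)$ and is algebraic over it, while $\CC(X)$ is algebraically closed in $\CC(X\times\PP^m)$.
\end{proof}

Taking for $Y$ a point, we obtain the following.

\begin{cor}
For every $n$ there are a stably rational variety $X$ of positive dimension and an integer $n'>n$ such that
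\[
\RML(X\times\PP^m)=\CC(X)\quad\text{for }m\leq n,\qquad\RML(X\times\PP^m)=\CC\quad\text{for }m\geq n'.
\]
\end{cor}

The conclusion of Corollary \ref{cor:cancel} a) is strictly stronger than non-ruledness already for $m=1$. The following example shows that Proposition 3.1 in the first arXiv version of \cite{DL} requires an additional hypothesis.

\begin{example}\label{ex:cubic}
A smooth cubic threefold $V$ is unirational and irrational \cite{CG}. It is thus not birationally ruled, because unirational surfaces are rational. Projection from a line identifies $\CC(V)$ with the function field of a conic $\Gamma$ over $k=\CC(\PP^2)$. Both projections of $\Gamma\times_k\Gamma$ have the diagonal as a section, so both are birationally trivial $\PP^1$-bundles. The first identifies $k(\Gamma\times\Gamma)$ with $\CC(V\times\PP^1)$. The second gives a rational $\Ga$-action on $V\times\PP^1$ which does not leave the projection to $V$ invariant.
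\end{example}

\end{document}
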